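# Checkerboard supersolid of lattice dipolar bosons in a high-finesse cavity at arbitrarily low filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of dipolar lattice bosons coupled to a cavity find a checkerboard supersolid down to fillings of about 0.27. Here we prove that, for softcore bosons at fixed particle number, there is no lowest filling. We treat the two-dimensional model in the thermodynamic limit, with its full $1/r^3$ interaction. For any finite on-site and dipolar repulsion, the ground state is a checkerboard supersolid at all sufficiently small fillings $n$, provided $nV_{\rm ca}$ is held at a value above $2J$. At weak repulsion the same holds at any given filling. The condensate fraction stays bounded away from zero as $n\to0$, and the structure factor per particle tends to $1-(2J/nV_{\rm ca})^2$.

## I. Introduction

A supersolid reconciles two competing tendencies: interactions modulate the density, while tunneling keeps the phase coherent. In optical lattices the modulation can be driven by dipolar forces [1] or by cavity photons [2]. On the square lattice a supersolid is usually obtained by doping a solid, and it is lost when the doping is too large.

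Hebib *et al.* [3] studied the two interactions together by quantum Monte Carlo. They found a checkerboard supersolid (CBSS) down to $n\approx0.31$ for softcore bosons, and for $0.27\lesssim n\lesssim0.73$ for hardcore bosons. A finite-temperature study found checkerboard order down to $n\approx0.29$ [4], and simulations without dipoles found a supersolid down to $n\approx0.25$ [5]. Mean-field phase diagrams are given in Refs. [6,7]. On the rigorous side, the standard proofs of lattice condensation use reflection positivity and require half filling [8,9]. Condensation was recently proved for dilute hard spheres in three dimensions [10].

In this manuscript we prove that the softcore model of Ref. [3] has a CBSS ground state at arbitrarily low filling. The main difficulty is phase coherence. We insert a worm [11] along a random route and bound the second moment of the resulting change of measure. Averaging over unpredictable routes comes from Refs. [12–14]. Reference [10] applied it to bosons, using local changes of world lines whose costs cancel where two routes are far apart. Those routes run through three-dimensional space. Ours run through imaginary time, which allows two spatial dimensions, and our estimates include the dipolar tail and the cavity term.

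Sections II and III define the model and its order parameters. Sections IV and V treat the softcore and hardcore cases. We discuss experiments in Sec. VI and conclude in Sec. VII. The Appendices prove the condensation estimate.

## II. Hamiltonian

On an $L\times L$ periodic square lattice with $L$ even, we consider

$$
H=-J\sum_{\langle x,y\rangle}(a_x^\dagger a_y+{\rm H.c.})+\frac{U_s}{2}\sum_x n_x(n_x-1)+\frac{V_{\rm dip}}2\sum_{x\ne y}\frac{n_xn_y}{r_{xy}^3}-\frac{V_{\rm ca}}{L^2}D^2 . \tag{1}
$$

Here $D=\sum_x\sigma_xn_x$, with $\sigma_x=\pm1$ on even and odd sites, and $r_{xy}^{-3}$ is summed over periodic images. The second and third terms form a pair potential $v\ge0$ with $v(0)=U_s$ and $\sum_xv(x)\le\bar v:=U_s+9.04\,V_{\rm dip}$.

Let $E_k$ be the ground-state energy with $k$ particles, and let $\epsilon_L=L^{-3/2}J$. Given a filling $n>0$, we take $N$ to minimize $E_k+\epsilon_L(k-nL^2)^2$. Since $E_k\ge-4Jk-V_{\rm ca}k^2/L^2$ and $E_{\lfloor nL^2\rfloor}=O(L^2)$, we have $N=nL^2+O(L^{7/4})$. This rule only selects the particle number. Averages refer to the exact $N$-particle ground state $\Psi$ of Eq. (1), which is unique and positive.

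## III. Order parameters

Checkerboard order is measured by $S(\pi,\pi)=\langle D^2\rangle/N$. Phase coherence is measured by the occupations of the momenta $\mathbf 0$ and $\mathbf Q=(\pi,\pi)$,

$$
N_{\mathbf 0}=L^{-2}\sum_{x,y}a_x^\dagger a_y,\qquad N_{\mathbf Q}=L^{-2}\sum_{x,y}\sigma_x\sigma_ya_x^\dagger a_y .
$$

We call the state a CBSS if $S(\pi,\pi)$, $\langle N_{\mathbf 0}\rangle$ and $\langle N_{\mathbf Q}\rangle$ are all of order $N$. The last condition says that the condensate itself is modulated. It excludes a uniform condensate lying beside an insulating solid.

## IV. Softcore case

Let $\lambda=nV_{\rm ca}/J$ and $m_*^2=\max\{0,1-4/\lambda^2\}$.

**Theorem.** *For every $K\ge1$ there are constants $\varepsilon_0,c_0,C_0>0$ with the following property. Suppose that*

$$
0<U_s\le KJ,\qquad 0\le V_{\rm dip}\le KU_s,\qquad 0\le\lambda\le K,\qquad nU_s\le\varepsilon_0J .
$$

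*Then, as $L\to\infty$,*

- *(a)* $\liminf\,\langle N_{\mathbf 0}\rangle/N\ge c_0$;
- *(b)* $\limsup\,|S(\pi,\pi)/N-m_*^2|\le\sqrt{2n\bar v/J}$;
- *(c)* $\liminf\,\langle N_{\mathbf Q}\rangle/N\ge c_0m_*^2-C_0\sqrt{nU_s/J}$.

Thus, for fixed $\lambda>2$, the ground state is a CBSS once $nU_s/J$ is small enough. This covers all sufficiently low fillings at $U_s=20J$, the value used in Ref. [3], with any $V_{\rm dip}$. It also covers any given filling at weak repulsion.

From now on $J=1$ and $u=U_s$. Constants $c,C>0$ depend only on $K$, and $o(1)$ refers to $L\to\infty$. We write

$$g(y)=\min\{u,\,1/\ln(2+y)\}.$$

### A. Condensation in a staggered field

For $|h|\le2K+1$, let $h_0$ be the one-particle hopping operator plus $-h\sigma_x+\sqrt{16+h^2}$. Its ground state $\varphi$ has zero energy and is constant on each sublattice. We scale it so that $c\le\varphi\le C$. Then

$$
\langle f,h_0f\rangle=\sum_{\langle x,y\rangle}\varphi_x\varphi_y\,|f_x/\varphi_x-f_y/\varphi_y|^2 . \tag{2}
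$$

**Proposition.** *Let*

$$
\mathcal H=\sum_ih_{0,i}+\sum_{i<j}v(x_i-x_j)-\mu\hat N+\Phi(D),
$$

*where $\|\Phi'\|_\infty=o(1)$ and $\|\Phi''\|_\infty=O(L^{-2})$. Suppose that $\mathcal H\ge-\epsilon_L(\hat N-N)^2$, and that a normalized nonnegative $N$-boson state $\psi$ has $\langle\mathcal H\rangle_\psi\le\epsilon_L$. There is $\mu_0(K)>0$ such that, if $\mu\le\mu_0$ and $\mu$ stays bounded below by a positive number as $L\to\infty$, then for large $L$*

$$
\langle N_{\mathbf 0}\rangle_\psi\ge c\,\mu L^2/g(1/\mu).
$$

The proof is in Appendices A–C. By the Perron–Frobenius theorem, the assumed lower bound on $\mathcal H$ also holds without Bose symmetry. We need one energy estimate, obtained by the cell method [10,15].

**Lemma 1.** *Let $s\ge2$ particles lie in a square of side $r$, and keep only the bonds of Eq. (2) inside the square. Their kinetic plus pair energy is at least $c\,s^2r^{-2}g(r^2/s)$.*

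*Proof.* If $s>2r^2$, the on-site term is at least $us^2/4r^2$. Otherwise, divide the square into $\lfloor\sqrt{s/2}\rfloor^2$ nearly square cells, each of area at most $Cr^2/s$. At least $s/2$ particles share a cell with another particle.

The effective resistance between two sites of a cell is at most $C\ln(2+r^2/s)$. Hence, for every site $y$ of the cell,

$$
\sum_{x\in\rm cell}|f_x|^2\le C\frac{r^2}{s}\Big[|f_y|^2+\ln(2+r^2/s)\,\mathcal E(f)\Big],
$$

where $\mathcal E$ is the part of Eq. (2) inside the cell. Apply this to each particle with the others held fixed, taking $y$ to be the position of another particle in its cell, and sum. ∎

### B. Fixing the cavity field

Let $w=L^{15/8}$. Choose functions $\chi_i(D)\ge0$, supported in $|D-iw|\le w$, with $\sum_i\chi_i^2=1$ and $|\chi_i'|\le C/w$. Write $\chi_i\Psi=\sqrt{p_i}\,\psi_i$ with $\psi_i$ normalized.

One hop changes $D$ by at most two, and for such a change $0\le1-\sum_i\chi_i(D)\chi_i(D')\le C/w^2$. Therefore

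$$
\sum_ip_i\langle H-E_N\rangle_{\psi_i}\le CN/w^2=O(L^{-7/4}). \tag{3}
$$

In the same way, $\langle N_{\mathbf 0}\rangle$ and $\langle N_{\mathbf Q}\rangle$ equal the $p_i$-averages of their values in the states $\psi_i$, up to $o(1)$. By Eq. (3), the states with $\langle H-E_N\rangle_{\psi_i}\le\epsilon_L$ have total weight $1-o(1)$.

Fix such a state $\psi_i$. With $\bar\mu=2\epsilon_L(nL^2-N)$, define

$$
\mathcal H=H+V_{\rm ca}L^{-2}\big(|D-iw|-w\big)_+^2-E_N-\bar\mu(\hat N-N).
$$

The second term is nonnegative and vanishes on $\psi_i$. The choice of $N$ gives $\mathcal H\ge-\epsilon_L(\hat N-N)^2$. Expanding $D^2$ around $iw$ puts $\mathcal H$ in the form required by the Proposition, with

$$h=2V_{\rm ca}iw/L^2,\qquad \mu=\bar\mu+\sqrt{16+h^2},\qquad \|\Phi'\|_\infty\le2V_{\rm ca}w/L^2 .$$

It remains to bound $\mu$. Adding a particle in the orbital $\varphi$ to $\psi_i$ gives $\mu\le2n\bar v+o(1)$. Removing a particle and using the lower bound in the sector $N-1$ gives

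$$
\mu+o(1)\ge\frac1N\Big\langle\sum_jh_{0,j}+\sum_{j<k}v(x_j-x_k)\Big\rangle_{\psi_i}\ge c\,n\,g(1/n), \tag{4}
$$

where the last step is Lemma 1. Hence $c\,n\,g(1/n)\le\mu\le Cun$. For small $\varepsilon_0$ the Proposition applies. Since $g(1/\mu)\le Cg(1/n)$, it gives $\langle N_{\mathbf 0}\rangle_{\psi_i}\ge cN$. This proves (a).

### C. Checkerboard order

Put $m_i=\langle D\rangle_{\psi_i}/N$ and $t_i=\sqrt{1-m_i^2}$. Since $h_0\ge0$ for every real $h$, optimizing over $h$ shows that the hopping energy of $\psi_i$ is at least $-4Nt_i$. Also $\langle D^2\rangle_{\psi_i}/N^2=m_i^2+o(1)$. By Eq. (3),

$$
E_N/N\ge\sum_ip_i\,e(t_i)-o(1),\qquad e(t)=\lambda t^2-4t-\lambda .
$$

This is the mean-field energy. On $[0,1]$ it is minimal at $t_*=\sqrt{1-m_*^2}$, and $e(t)-e(t_*)\ge2(t-t_*)^2$.

Placing all particles in the two-sublattice orbital with imbalance $m_*$ gives $E_N/N\le e(t_*)+n\bar v+o(1)$. Thus $\sum_ip_i(t_i-t_*)^2\le n\bar v/2+o(1)$. Part (b) follows from $|m_i^2-m_*^2|\le2|t_i-t_*|$ and the Cauchy–Schwarz inequality.

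For (c), the normalized orbital $\varphi$ has components $\cos\vartheta$ and $\sin\vartheta$ on the momenta $\mathbf 0$ and $\mathbf Q$, where $\tan2\vartheta=h/4$. The orthogonal combination has $h_0$-energy at least 8. By Eq. (4), its occupation $N_\perp$ in a low-energy state $\psi_i$ is at most $CunN$. The relation $a_{\mathbf 0}\tan\vartheta=a_{\mathbf Q}-a_\perp/\cos\vartheta$ gives

$$
\langle N_{\mathbf Q}\rangle_{\psi_i}\ge\tfrac12\tan^2\!\vartheta\,\langle N_{\mathbf 0}\rangle_{\psi_i}-2N_\perp\ge(ch^2-Cun)N .
$$

Finally, $h=2\lambda m_i+o(1)$. Averaging over $i$ and using (b) proves (c) when $\lambda>2$, and (c) is trivial otherwise. ∎

## V. Hardcore case

Part (b) also holds for hardcore bosons with $n\le1/2$, with $\bar v$ replaced by $8J+9.04\,V_{\rm dip}$. The lower bound on the energy is unchanged. For the upper bound, use the site-product state with sublattice densities $n(1\pm m_*)$. Its hopping energy per particle is at most $-4t_*(1-2n)$, and the mean of $\epsilon_L(\hat N-nL^2)^2$ is $o(L^2)$.

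We do not prove condensation for hardcore bosons, because Eq. (B1) below uses $U_s<\infty$.

## VI. Experimental realization

Low filling is paid for by cavity coupling, since the relevant combination is $nV_{\rm ca}/J$. Parts (a) and (c) predict coherent time-of-flight peaks at both $\mathbf 0$ and $\mathbf Q$.

The particle number must be fixed. For $V_{\rm ca}>\bar v$ the grand-canonical energy is unbounded below, as one sees by filling a single sublattice (see also Refs. [5,6]). The phase found here therefore cannot be reached by scanning a chemical potential.

The bound (b) is explicit, but we have not estimated $\varepsilon_0$ or $c_0$. The theorem establishes the phase without locating its boundary at the couplings of Ref. [3].

## VII. Conclusion

We have proved that softcore dipolar bosons in a cavity form a checkerboard supersolid at arbitrarily low filling, in two dimensions and in the thermodynamic limit. The structure factor is determined exactly in the dilute limit, where its threshold is $nV_{\rm ca}=2J$. Coherence is established as off-diagonal long-range order. A bound on the winding-number stiffness, and condensation in the hardcore case, are not obtained here.

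## Appendix A: Local estimates

We fix, in this order, a large $\Theta$, a large $R$, a small $\eta$ and a small $\mu_0$. All four ultimately depend only on $K$. A constant $C_R$ may also depend on $\Theta$, and $C_\eta$ on both $\Theta$ and $R$. The limit $L\to\infty$ is taken last.

Let $\ell$ be the smallest even integer with $\mu\ell^2\ge\Theta$. Put $\tau=\ell^2$ and $g=g(\ell^2)$. For small $\mu_0$, $\ell$ is large, $g$ is small, $\mu\tau\le2\Theta$, and $u\le Cg\ln\ell$.

Distances are measured in the maximum norm on the torus, and $v(x)\le Cu(1+|x|)^{-3}$. Given a center $\mathbf c$, let $Q_\rho$ be the set of sites within distance $\rho\ell$ of it. Put $\theta(x)=(1+|x-\mathbf c|/\ell)^{-3}$ and $n_\theta=\sum_i\theta(x_i)$.

### 1. Free paths

Let $\nu$ be the path measure of $P_t=e^{-th_0}$. A *bridge* is $\nu$ conditioned on both endpoints. The *free walk* has transition kernel $P_t(x,y)\varphi_y/\varphi_x$. It is a reversible nearest-neighbor martingale with rates between $c$ and $C$.

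The Gaussian bounds for uniformly elliptic walks [16] give, for $1\le t\le L^2$,

$$
P_t(x,y)\le C/t,\qquad P_t(x,y)\ge c\,t^{-1}e^{-C|x-y|^2/t}\quad\text{if }|x-y|\le ct .
$$

By Bernstein's inequality, the walk moves a distance $r$ within time $t$ with probability at most $Ce^{-cr^2/(t+r)}$.

Consequently, either half of a bridge has density at most $Ce^{C|x-y|^2/t}$ relative to the free walk started at its endpoint. There is then a constant $\kappa=\kappa(K)\ge2$ with the following property. For fixed $\rho,m\ge2$ and large $\ell$, a bridge of duration between $\tau/2m$ and $\tau$, with endpoints in $Q_\rho$, leaves $Q_{\kappa\rho}$ with probability at most $1/4$.

Write $V(b,p)=\int v(b_t-p_t)\,dt$, extended additively to collections of paths. Cut $[0,\tau]$ into $\ell$ pieces of length $\ell$. With $V_i$ the interaction during piece $i$, let

$$
\gamma_i(b,p)=\sum_{z\ \rm even}\big[1-e^{-V_i(b+z,p)}\big]\le Cu\ell .
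$$

For independent free walks, conditionally on their past,

$$
\mathbb E\,\gamma_i\le Cg\ell . \tag{A1}
$$

This is immediate if $g=u$. Otherwise, let $H_2$ be the two-particle operator $h_{0,1}+h_{0,2}+v$, and let $\Omega=\varphi\otimes\varphi$. For any $F$,

$$
cL^2\,\mathbb E\gamma_i\le\langle\Omega,(1-e^{-\ell H_2})\Omega\rangle\le2\|\Omega-F\|^2+2\ell\langle F,H_2F\rangle .
$$

Take $F=\Omega\min\{1,4\ln(1+|x-y|)/\ln\ell\}$. Then $\|\Omega-F\|^2\le CL^2\sqrt\ell$. Also $\langle F,H_2F\rangle\le CL^2/\ln\ell$, because $\sum_xv(x)\ln^2(1+|x|)\le C$. This proves Eq. (A1).

Now let $b,b'$ be independent bridges of duration $\tau$ with endpoints in $Q_\rho$, those of $b'$ being uniformly random. The law of $b'$ is at most $C_\rho\ell^{-2}\nu$. Applying Eq. (A1) to each half of $b$ gives

$$
\mathbb E\big[1-e^{-V(b,b')}\big]\le C_\rho\,g . \tag{A2}
$$

Call a path $p$ *regular* if the following holds for every interval $I$ of $|I|$ consecutive pieces. A free walk $b$ on $I$, from any starting site, satisfies

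$$
\sum_{i\in I}\gamma_i(b,p)\le C_1g\ell|I|+g\ell^{7/4}
$$

except with probability $e^{-\ell^{1/3}}$. For a large constant $C_1$, every path is regular when $g=u$. In general, Azuma's inequality bounds the failure probability for two free walks by $\exp(-c\sqrt\ell/\ln^2\ell)$. Only the parity of the starting site matters. Markov's inequality and a union bound then show that a free walk is irregular with probability at most $e^{-\ell^{1/3}}$.

### 2. Interacting paths

A *slab configuration* $\omega$ is a collection of $k$ paths on $[0,\tau]$, with measure $d\omega=\nu^{\otimes k}/k!$. Position configurations carry the analogous measure $\frac1{k!}\sum_{x_1,\dots,x_k}$. Both satisfy the Mecke identity

$$
\int d\omega\sum_{p\in\omega}F(p,\omega-p)=\int d\zeta\int\nu(dp)\,F(p,\zeta).
$$

Define the weight

$$
W(\omega)=\exp\Big[\mu\tau k-\sum_{\{p,p'\}}V(p,p')-\int_0^\tau\Phi(D_t)\,dt\Big].
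$$

Adding one path multiplies $W$ by at most $2e^{\mu\tau}$. Define operators $\mathcal T[G]$ by

$$
\langle f,\mathcal T[G]f'\rangle=\int d\omega\,W(\omega)G(\omega)f(\omega_0)f'(\omega_\tau).
$$

Then $\mathcal T[1]=e^{-\tau\mathcal H}$. We only use sectors in which $|k-N|$ stays bounded as $L\to\infty$, so $\|\mathcal T[1]\|\le1+O(\epsilon_L)$. The Cauchy–Schwarz inequality gives $\|\mathcal T[GG']\|^2\le\|\mathcal T[G^2]\|\,\|\mathcal T[G'^2]\|$. Put

$$
\mathcal N(\omega)=n_\theta(\omega_0)+n_\theta(\omega_\tau)+\tau^{-1}\int_0^\tau n_\theta(\omega_t)\,dt .
$$

**Lemma 2.** *For $1\le a\le\ell$, $\|\mathcal T[e^{a\mathcal N}]\|\le\exp(C_\Theta a^4/g)$.*

*Proof.* For a site $z$, let $\mathsf n_z$ and $\mathsf n_z'$ count the particles within distances $\ell$ and $3\ell$ of $z$. Choose $\chi_{\rm in}^2+\chi_{\rm out}^2=1$ with gradients at most $C/\ell$, where $\chi_{\rm in}=1$ within distance $\ell$ of $z$ and $\chi_{\rm in}=0$ beyond $2\ell$. Localizing every particle with these functions costs at most $C\mathsf n_z'/\ell^2$.

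A term with $s$ inner particles has $\mathsf n_z\le s\le\mathsf n'_z$. Drop the repulsion between inner and outer particles. The outer particles have energy at least $-2\epsilon_Ls^2-o(1)$, and Lemma 1 applies to the inner ones. Thus

$$\ell^2\mathcal H\ge cg\,\mathsf n_z^2-C_\Theta\mathsf n_z'-1 .$$

Averaging over $z$ with weight proportional to $\theta(z)$ gives $\ell^2\mathcal H\ge cg\,n_\theta^2-C_\Theta n_\theta-1$.

For $t\le\tau/2$, let $f_t=e^{2atn_\theta/\tau}e^{-t(\mathcal H-an_\theta/\tau)}f$. On each bond $|\theta(x)-\theta(y)|\le C\theta(x)/\ell$. The conjugation therefore lowers the symmetric part of $\mathcal H$ by at most $Ca^2n_\theta/\ell^2$, and

$$
\frac d{dt}\ln\|f_t\|\le\ell^{-2}\max_y\,(C_\Theta a^2y-cgy^2+1)\le\frac{C_\Theta a^4}{g\ell^2}.
$$

The operator $\mathcal T[e^{a\mathcal N}]$ is the map $f\mapsto f_{\tau/2}$ times its adjoint. ∎

We will also use configurations with marked particles. Their norm includes a sum over the positions of the marks. Let $\bar\nu(dp)=\nu(dp)/[\ell^2\theta(p_0)\theta(p_\tau)]$.

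**Lemma 3.** *Write $\omega=\zeta+p^1+\dots+p^s$. Suppose that all marks sit on specified endpoints of the $p^i$, and that $e$ of these $2s$ endpoints are unmarked. For $F,G\ge0$, the bilinear form*

$$
\int d\zeta\,W(\zeta)G(\zeta)\int\nu^{\otimes s}(dp)\,F(p,\zeta)\,\frac{f(\omega_0)f'(\omega_\tau)}{[1+\mathcal N(\omega)]^{e/2}}
$$

*has norm at most $C^s\|F\|\,\|\mathcal T[G]\|$, where $\|F\|^2=\sup_\zeta\int F^2\,d\bar\nu^{\otimes s}$.*

*Proof.* Let $e_0$ be the number of unmarked initial endpoints, and put

$$
\tilde f(\zeta_0)^2=\sum_{x_1,\dots,x_s}\prod_i\theta(x_i)\,\frac{f(\zeta_0+x)^2}{[1+n_\theta(\zeta_0+x)]^{e_0}} .
$$

Define $\tilde f'$ in the same way at time $\tau$. The Mecke identity gives $\|\tilde f\|\le\|f\|$ and $\|\tilde f'\|\le\|f'\|$. By Cauchy–Schwarz and $P_\tau\le C/\ell^2$, the inner integral is at most $C^s\|F\|\tilde f(\zeta_0)\tilde f'(\zeta_\tau)$. ∎

For a set $\mathcal P$ of paths, sum over $s$-tuples of paths in $\mathcal P$ and use $s!\ge(s/{\rm e})^s$. Lemma 3 gives

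$$
\big\|\mathcal T[\mathbf 1(\mathcal N\le R^{25}/g,\ \text{at least $s$ paths lie in }\mathcal P)]\big\|\le\Big(\frac{C_\Theta R^{25}\sqrt{\bar\nu(\mathcal P)}}{gs}\Big)^s . \tag{A3}
$$

The displacement bound shows that the paths visiting $Q_\rho$ have $\bar\nu$-measure at most $C_\rho$. Those that visit $Q_{2\kappa+1}$ but are not contained in $Q_R$ have measure at most $Ce^{-cR}$.

Call $\omega$ *good* if:

1. $\mathcal N(\omega)\le R^{25}/g$;
2. at most $A_R/g$ paths visit $Q_{\kappa R+1}$;
3. all of these paths are regular.

Goodness is preserved when paths are removed. For a large enough constant $A_R$,

$$
\|\mathcal T[\mathbf 1_{\rm bad}]\|\le e^{-R^{25}/2g}. \tag{A4}
$$

For condition 1, use Lemma 2 with $a=1$. For condition 2, use Eq. (A3) with $s=\lceil A_R/g\rceil$. For condition 3, use Eq. (A3) with $s=1$. The irregular visitors have measure at most $C_Re^{-c\ell^{1/3}}$, and they exist only if $1/g=\ln(2+\ell^2)$.

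### 3. Survival of a new path

Let $V^<$ be the interaction with $v$ set to zero beyond distance $\ell$. For a bridge $b$ from $x$ to $y$ of duration $\tau$, put

$$
z_\rho(x,y;\omega)=\mathbb E\big[\mathbf 1(b\subset Q_{\kappa\rho})\,e^{-V^<(b,\omega)}\big].
$$

**Lemma 4.** *Fix $m,\rho\ge2$ and let $\ell$ be large. Suppose that $Q_{\kappa\rho+1}$ is visited by $k$ regular paths and $k'$ other paths, and that $q:=C_2(gk+k')/m\le1/4$. Here $C_2$ depends only on $K$. Then there are sets $X,Y\subset Q_\rho$, each of at most $q|Q_\rho|$ sites, such that $z_\rho(x,y;\omega)\ge c_{m,\rho}>0$ for all $x\in Q_\rho\setminus X$ and $y\in Q_\rho\setminus Y$.*

*Proof.* Group the pieces into $m$ nearly equal intervals. On one interval $I$, let $d(x,y)=\sum_p\mathbb E[1-e^{-V(b,p)}]$. Here $b$ is a bridge on $I$ from $x$ to $y$, and $p$ runs over the visitors.

The pairs in $Q_\rho^2$ fall into at most $8|Q_\rho|$ classes under even translations. The sum of $d$ over one class is at most $\sum_p\mathbb E\sum_{i\in I}\gamma_i(b,p)$. A bridge has density at most $C_{m,\rho}\ell^2$ relative to the free walk. So a regular path contributes at most $Cg\ell^2/m$, and any other path at most $C\ell^2/m$. The mean of $d$ is therefore at most $q/32$, for a suitable $C_2$.

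Call a pair *open* if $d\le1/4$. The survival factor of an open pair on $I$, including confinement, is at least $1/2$. Call a site at either end of $I$ *blocked* if more than $1/8$ of its pairs are not open. At most a fraction $q$ of the sites is blocked at each end. Let $X$ and $Y$ be the blocked sites at times $0$ and $\tau$.

Given $x\notin X$ and $y\notin Y$, choose the $m-1$ intermediate sites in turn, unblocked for both adjacent intervals and with all consecutive pairs open. Each has at least $(1-2q-\frac14)|Q_\rho|\ge|Q_\rho|/4$ choices. The Gaussian bounds finish the proof. ∎

## Appendix B: Inserting a world line

### 1. The move in one slab

Among all $X,Y\subset Q_2$ with at most $R^{-3}\ell^2$ sites each, maximize the minimum of $z_2(x,y;\omega)$ over $x\in Q_2\setminus X$ and $y\in Q_2\setminus Y$. Call the maximum $z_*(\omega)$, and choose maximizers $X(\omega),Y(\omega)$ by a fixed rule. Then

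$$
z_*\ge\tfrac34e^{-CR^3\mathcal N}\quad\text{for every }\omega, \tag{B1}
$$

$$
z_*\ge c_R\quad\text{if $\omega$ is good, up to three added paths}, \tag{B2}
$$

$$
z_*\ge c\quad\text{if $\omega$ is good and at most $R^{-4}/g$ paths visit }Q_{2\kappa+1}. \tag{B3}
$$

Equations (B2) and (B3) follow from Lemma 4, with $m$ large and with $m=2$ respectively.

For Eq. (B1), apply Jensen's inequality conditionally on confinement, and compare the two halves of the bridge with free walks. This gives $z_2\ge\frac34e^{-\alpha(x)-\alpha'(y)}$, with $\alpha,\alpha'\ge0$ and $\sum_x[\alpha(x)+\alpha'(x)]\le C\ell^2\mathcal N$. Then use Markov's inequality.

Let $M=\eta/g\ge1$. A *partner* is a path of $\omega$ contained in $Q_R$. Given $x,y\in Q_2$, a move removes a set $A$ of paths and adds a set $B$. There are two kinds.

- **Direct move.** $A$ is empty, and $B$ is one bridge from $x$ to $y$, confined to $Q_{2\kappa}$. Its prefactor is $M$.
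- **Exchange move.** $A$ is one partner $a$. The set $B$ consists of a bridge from $x$ to $a_\tau$ and a bridge from $a_0$ to $y$, both confined to $Q_{\kappa R}$. Its prefactor is 1.

Relative to the bridge laws, a move has weight equal to its prefactor times $e^{-V^<_B}$. Here $V^<_B$ is the short-range interaction of the new paths with each other and with $\omega-A$.

Let $Z(\omega)$ be the total weight of all moves, and let $\mathsf K(A,dB|\omega)$ be the normalized law. Note that $Z\ge Mz_2(x,y;\omega)>0$. The objects $\mathsf K$, $X$ and $Y$ are unaffected by adding or removing paths that avoid $Q_{\kappa R+1}$.

### 2. The route

Let $T=\lceil(L/\ell)^{4/3}\rceil$, so that $T\tau\epsilon_L\to0$. Take $\mathbf c_0$ uniform on the continuous torus and, as in Ref. [13], set

$$
\mathbf c_{j+1}-\mathbf c_j=\frac\ell7\sum_{k\ge0}2^{-k/4}\,\boldsymbol\xi_{k,\lfloor j/2^k\rfloor},
$$

with independent vectors $\boldsymbol\xi$ uniform in $[-1,1]^2$. Each step has length at most $\ell$.

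The steps from $i$ to $j$ contain a complete dyadic block of length $2^k\ge(j-i)/4$. Its variable $\boldsymbol\xi$ does not affect $\mathbf c_0,\dots,\mathbf c_i$. Conditionally on these, the density of $\mathbf c_j$ is therefore at most

$$
C\ell^{-2}(j-i)^{-3/2},\qquad 0\le i<j\le T. \tag{B4}
$$

Let $\Lambda_j$ be the $\ell^2$ sites of $\mathbf c_j+[0,\ell)^2$. Slab $j$ uses the center $\mathbf c_j$.

### 3. The first moment

A *history* consists of $T$ slab configurations. At each intermediate time slice it also includes a position-preserving bijection between the endpoints that meet there. Counting these bijections gives the identity kernel on position configurations, so histories represent products of slab operators. The same holds with marks, if the bijections preserve them.

Start with $N$-particle histories, weighted by $\prod W$ and by $\psi$ at both ends. By Jensen's inequality their total mass is $\langle e^{-T\tau\mathcal H}\rangle_\psi\ge1-o(1)$.

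Draw a route. Choose $x_j$ uniformly in $\Lambda_j\setminus(X_j\cup Y_{j-1})$, where $X_j,Y_j$ belong to slab $j$, and $X_T=Y_{-1}=\emptyset$. The probability $\pi_j$ of each choice satisfies

$$
\pi_j\le(1-2R^{-3})^{-1}\ell^{-2}. \tag{B5}
$$

In slab $j$, apply $\mathsf K$ with $x=x_j$ and $y=x_{j+1}$. At each slice, match and mark the new endpoints, and keep all old matches. This procedure preserves the total mass.

Let $\mathbb W$ be the measure on $(N+1)$-particle histories with one mark at each end, weighted by $\prod W$ and by $\psi$ of the unmarked particles at both ends. Its mass is

$$
\sum_{x,y}\langle a_xe^{-T\tau\mathcal H}a_y^\dagger\rangle_\psi\le(1+o(1))\,L^2\,(1+\langle N_{\mathbf 0}\rangle_\psi).
$$

After the route and the interior marks are forgotten, the inserted histories have a density $\mathcal R$ relative to $\mathbb W$. Cauchy–Schwarz gives

$$
1-o(1)\le L^2\,(1+\langle N_{\mathbf 0}\rangle_\psi)\int\mathcal R^2\,d\mathbb W . \tag{B6}
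$$

To compute $\mathcal R$, note that the marks determine $B$ in a new slab configuration $\omega^+$. The move was direct if one path carries both marks. Otherwise the two unmarked endpoints of $B$ are the endpoints of $a$. Put $\omega=\omega^+-B+A$. The Mecke identity gives

$$
\mathcal R=\mathbb E_{\rm route}\sum_{\text{interior marks}}\mathbb E_A\Big[\prod_{j=0}^{T}\pi_j\prod_{j=0}^{T-1}\ell^2r_j\Big],
$$

where $\mathbb E_A$ averages each removed path over its bridge law, and

$$
r=\frac{W(\omega)\,e^{-V_B^<}}{\ell^2\,W(\omega^+)Z(\omega)}\times
\begin{cases}M/P_\tau(x,y)&\text{direct},\\[2pt] P_\tau(a_0,a_\tau)/[P_\tau(x,a_\tau)P_\tau(a_0,y)]&\text{exchange}.\end{cases}
$$

We set $r=0$ unless the move is allowed, $x\in\Lambda_j\setminus X(\omega)$ and $y\in\Lambda_{j+1}\setminus Y(\omega)$. Thus $Z\ge Mz_*$ whenever $r\ne0$.

The short-range interactions of $B$ cancel in $r$. The dipolar tail contributes at most $\Xi=\exp[C_Ru(1+\mathcal N(\omega))/\ell]$. Hence

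$$
r\le Ce^{-\mu\tau}\,\Xi\,M/Z\quad\text{(direct)},\qquad r\le C_R\,\Xi/Z\quad\text{(exchange)}. \tag{B7}
$$

Since $u\le Cg\ln\ell$, we have $\Xi\le2$ whenever $\mathcal N\le C_R/g$.

## Appendix C: The second moment

The square $\mathcal R^2$ involves two independent routes and two sets of marks. Primes denote the second copy. A time slice is *merged* if its two marks are on the same particle, and *split* otherwise. The first and last slices are merged.

Put $\delta_j=\mathbf c_j-\mathbf c_j'$. Slab $j$ is *near* if $|\delta_j|\le4\kappa R\ell$, and *far* otherwise.

Suppose that $B$ and $B'$ have no path in common. Write $\omega^+=\zeta+B+B'$ and

$$
\omega=\zeta+A+B',\qquad\omega'=\zeta+B+A',\qquad\omega^-=\zeta+A+A' .
$$

The configuration $\omega^-$ has $N-1$ paths. For fixed marked positions, the Mecke identity turns the slab measure $d\omega^+W(\omega^+)\sum_{\rm marks}\mathbb E_{A,A'}\,rr'$ into

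$$
\ell^{-4}\,d\omega^-\sum_{A,A'\ \rm disjoint}\frac{W(\omega)W(\omega')}{W(\omega^+)}\,\mathsf K(A,dB|\omega)\,\mathsf K'(A',dB'|\omega'), \tag{C1}
$$

restricted to admissible endpoints. The interactions are pairwise and $\Phi''=O(L^{-2})$, so

$$
\frac{W(\omega)W(\omega')}{W(\omega^+)W(\omega^-)}=\exp\big[V(B-A,\,B'-A')+O(L^{-2})\big]. \tag{C2}
$$

### 1. Far slabs

In a far slab the two moves lie in separate regions, and both adjacent slices are split. The kernels $\mathsf K,\mathsf K'$ and the sets $X,Y,X',Y'$ can all be evaluated on $\omega^-$. The ratio (C2) is at most $\exp[C\ell^2|\delta_j|^{-3}+O(L^{-2})]$.

After this factor is taken out, the kernels integrate to one. At a slice between two far slabs, the factors $\pi_j\pi'_j$ then sum to one as well. At the two ends of a maximal run of far slabs we use Eq. (B5).

What remains of the run is a power of $e^{-\tau\mathcal H}$ in the sector $N-1$, together with the factor $\ell^{-4}\sum_{x,x',y,y'}$ over its four end marks. Each mark ranges over $\ell^2$ sites, so this last operation has norm one. All far slabs together thus cost $1+o(1)$, apart from the extracted factors.

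### 2. Near slabs

In a near slab we use Eq. (B5) at both ends. What remains is the operator $\mathcal S$ on doubly marked configurations,

$$
\langle f,\mathcal Sf'\rangle=\int d\omega^+\,W(\omega^+)\sum_{\rm marks}\mathbb E_{A,A'}[rr']\,f(\omega^+_0)f'(\omega_\tau^+).
$$

**Lemma 5.** *The merged–merged block of $\mathcal S$ has norm at most $1/2$. The two mixed blocks have norm at most $C_\eta\sqrt g$. The split–split block has norm at most $1+C_\eta\sqrt g$.*

*Proof.* Let $\zeta$ be $\omega^+$ without its $s\le4$ marked paths. These paths lie in $Q_{6\kappa R}$. There are finitely many patterns of marks, and we apply Lemma 3 to each.

*Bad configurations.* Suppose $\zeta$ is bad for either center. We have $\mathcal N'\le CR^3\mathcal N$, so Eqs. (B1) and (B7) give $rr'\le C_Re^{CR^6\mathcal N(\zeta)}$. Powers of $1+\mathcal N$ can be absorbed in the exponential. By Lemmas 2 and 3 and Eq. (A4), the contribution is at most

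$$
C_R\big\|\mathcal T[\mathbf 1_{\rm bad}\,e^{CR^6\mathcal N}]\big\|\le C_R\exp\big[(C_\Theta R^{24}-R^{25}/4)/g\big]\le C_Re^{-1/g},
$$

once $R$ is large.

From now on $\zeta$ is good for both centers. By Eqs. (B2) and (B7), $r\le C_\eta$ for a direct move and $r\le C_\eta g$ for an exchange move. Also $\mathcal N(\omega^+)\le C_R/g$.

Let $t$ be the number of exchange moves, $k$ the number of paths common to $B$ and $B'$, and $d$ the number of merged ends of the slab. Then $s=2+t-k$ and $e=2s-4+d$. Lemma 3 bounds the pattern by

$$
C_\eta\,g^{\,t-e/2}=C_\eta\,g^{\,k-d/2}. \tag{C3}
$$

A merged end implies a common path. So the exponent is at least $1/2$, except in two cases:

- $k=d=0$, which belongs to the split–split block;
- $k=1$ and $d=2$, where both moves insert the same direct path.

*No common path.* Compare Eq. (C1) with the reference measure in which $W(\omega)W(\omega')/W(\omega^+)$ is replaced by $W(\omega^-)$, and both kernels are evaluated on $\omega^-$. As for a far slab, the reference operator has norm at most $1+o(1)$. By Eq. (C2) and the definition of $\mathsf K$, the ratio of the reference measure to the true one is at least

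$$
e^{-V(A,A')-V(B,B')-o(1)}\,\frac{Z(\omega)}{Z(\omega^-)}\,\frac{Z'(\omega')}{Z'(\omega^-)} .
$$

Adding a path lowers the existing weights and creates at most one new exchange option, of total weight at most one. Thus $Z(\omega^-)\le Z(\zeta+A)+1$.

In the other direction, $Z(\omega)\ge Z(\zeta+A)-\Delta$. Here $\Delta$ is the sum, over the direct option and the partners in $\zeta+A$, of the prefactor times $\mathbb E[1-e^{-V(\tilde B,B')}]$, where $\tilde B$ denotes the bridges of that option.

Since $Z(\omega)\ge c_RM$, the true measure exceeds the reference measure by at most itself times

$$
F=\min\big\{1,\ 1-e^{-V(A,A')-V(B,B')}+C_\eta g\,(2+\Delta+\Delta')+o(1)\big\}.
$$

On the paths in question, $\bar\nu$ is at most $C_R$ times the law of a bridge with uniform endpoints in $Q_{6\kappa R}$. The prefactors in $\Delta$ sum to at most $C_\eta/g$. Equation (A2) therefore bounds the mean of $\Delta$ by $C_\eta$, and the mean of $F$ by $C_\eta g$, uniformly in $\zeta$.

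Since $F\le1$, this gives $\|\mathbb E_{A,A'}F\|\le C_\eta\sqrt g$. Lemma 3, with the count (C3), bounds the excess by $C_\eta\sqrt g$.

*The same direct path.* Now $\omega=\omega'=\zeta$. By Eq. (B7), this term is at most $Ce^{-\Theta}$ times the form

$$
\int d\zeta\,W(\zeta)\int\nu(db)\,(M/Z)^2\,f(\omega_0^+)f'(\omega_\tau^+),
$$

plus its primed analog, with the same restrictions on $\zeta$ and $b$. We show that this form has norm at most a constant $C$ independent of $\Theta$.

Call a partner *weak* if the total weight of its exchange moves is less than a number $\beta>0$, chosen below. Set $\eta=\beta R^{-4}/2$. At least one of the following four cases occurs.

1. *At most $R^{-4}/g$ paths visit $Q_{2\kappa+1}$.* Then $M/Z\le C$ by Eq. (B3), and Lemma 3 bounds the contribution by $C$.

2. *At least $R^{-4}/2g$ partners are not weak.* Then $Z\ge M$, with the same conclusion.

3. *At least $R^{-4}/4g$ visitors of $Q_{2\kappa+1}$ are not partners.* Use $M/Z\le C_R$, Lemma 3 and Eq. (A3) with $s=\lceil R^{-4}/4g\rceil$. The contribution is at most $C_R(C_\Theta R^{29}e^{-cR})^s$. This is at most one for large $R$ and small $g$.

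4. *At least $R^{-4}/4g$ partners are weak.* Bound the indicator of this event by $4gR^4\sum_a\mathbf 1(a\text{ is weak})$. Apply Lemma 3 to the two paths $b$ and $a$, with $e=2$. The contribution is at most $C_R\sqrt{\mathsf p}$. Here $\mathsf p$ is the largest fraction, over good $\zeta-a$, of quadruples $(x,y,a_0,a_\tau)\in Q_R^4$ for which $a$ is weak.

To estimate $\mathsf p$, note that the exchange weight is at least

$$
z_R(x,a_\tau;\zeta-a)\,z_R(a_0,y;\zeta-a)-\mathbb E\big[1-e^{-V(b^1,b^2)}\big],
$$

where $b^1,b^2$ are the two new bridges. Take $\beta=c_{m,R}^2/2$. Lemma 4 and Eq. (A2) give $\mathsf p\le C_R/m+C_{m,R}\,g$. The constants $C_R$ in this step do not depend on $\eta$. Choosing $m$ large, which fixes $\eta$, and then $g$ small makes case 4 contribute at most one.

The term with the same direct path is thus at most $Ce^{-\Theta}$, which is at most $1/4$ for large $\Theta$. Together with Eq. (C3), this proves the lemma for small $g$. ∎

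### 3. Averaging over routes

For fixed routes we multiply the operator bounds. The boundary vectors are $\psi$ times the indicator that the mark lies in $\Lambda_0$ or $\Lambda_T$. Each has norm $\ell$. There is one more slice than there are slabs, which leaves a factor $\ell^{-4}$.

Decompose according to the first and last split slices. The two transitions between merged and split slices cost $C_\eta g$ together. The merged stretches before and after them give convergent geometric series. The term with no split slice has the factor $2^{-T}\le g$. Including the factors from Eq. (B5), every near slab otherwise costs at most $1+CR^{-3}$ when $g$ is small. Hence

$$
\int\mathcal R^2d\mathbb W\le\frac{C_\eta g}{\ell^2}\,\mathbb E\Big[\mathbf 1_{|\delta_0|\le\ell}\,\mathbf 1_{|\delta_T|\le\ell}\prod_{j=0}^{T-1}\big(1+\phi(\delta_j)\big)\Big],
$$

where

$$
\phi(\delta)=CR^{-3}\,\mathbf 1_{|\delta|\le4\kappa R\ell}+C\ell^{-1}(1+|\delta|/\ell)^{-3}.
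$$

The dipolar tail is integrable in the plane, so $I:=\ell^{-2}\int\phi\,d^2\delta\le C/R+C/\ell$.

Expand the product and apply Eq. (B4) successively. The initial condition has probability at most $C(\ell/L)^2$. The convolution of $j^{-3/2}$ with itself is at most $Cj^{-3/2}$. For large $R$ and $\ell$, the expectation is therefore at most

$$
C(\ell/L)^2\,T^{-3/2}\sum_{s\ge0}(CI)^s\le C(\ell/L)^4 .
$$

All parameters are now fixed in terms of $K$, and $\int\mathcal R^2d\mathbb W\le Cg\ell^2/L^4$. Equation (B6) yields

$$
1+\langle N_{\mathbf 0}\rangle_\psi\ge\frac{cL^2}{g\ell^2}\ge\frac{c\,\mu L^2}{g(1/\mu)} .
$$

This proves the Proposition. ∎
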